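# Speeding Up Simulated Annealing Exponentially Through Temperature Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study simulated annealing for the maximum independent set problem and ask how much is lost by the convention that the temperature only falls. We show that the loss can be exponential, and that every additional rise in temperature can save another exponential factor. For each $k\ge1$ we construct $N$-vertex graphs on which a schedule that reheats $k$ times finds a maximum independent set within $N^3$ steps. Any schedule that reheats fewer than $k$ times, even an adaptive one, needs $2^{N^{\Omega(1)}}$ steps to come within a factor $N^{\Omega(1)}$ of the optimum, and restarts do not help. The construction carries temperature programming, introduced by Kao and Schweller for tile self-assembly, over to the Metropolis process. We also give graphs on which an adaptive schedule is exponentially faster than every schedule fixed in advance.

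## 1 Introduction

Simulated annealing is a local search method that accepts worsening moves with a probability set by a parameter called the temperature [11]. The sequence of temperatures is called the schedule. Following the metallurgical analogy, the schedule is normally taken to be non-increasing. This assumption runs from Hajek's convergence theorem [6] to recent work on learning schedules from data [1].

It took a long time to prove that cooling helps on a standard optimization problem. Artificial landscapes on which it beats every fixed temperature were known [4], and Jerrum and Sinclair [9] asked for a natural example. Wegener [14] supplied one with instances of minimum spanning tree, and Meer [12] did the same for the traveling salesman problem.

In this paper we take up the next question, which is whether cooling is enough. Hajek and Sasaki [7] showed in 1989 that the best schedule need not be decreasing, and optimal schedules computed for small instances are sometimes not monotone [2, 13]. Practitioners also raise the temperature, often in response to the progress of the search [8]. To our knowledge, however, no superpolynomial advantage of reheating over all cooling schedules has been proved. Chen, Mikulincer, Reichman and Wein [3] constructed independent set instances on which every schedule fails, including adaptive ones, and noted that they knew of no earlier rigorous results on the benefits or limitations of adaptivity. Their instances do not distinguish one kind of schedule from another.

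We give exponential separations for both reheating and adaptivity. We use the same process as [3], namely single-vertex moves on unweighted graphs starting from the empty set. One reheating can turn exponential time into polynomial time, and more generally $k$ reheatings can be exponentially better than $k-1$. Adaptive schedules can in turn be exponentially better than non-adaptive ones. As in [3, 12, 14], the problem is standard but the instances are designed for the purpose.

The main idea comes from algorithmic self-assembly. Kao and Schweller [10] treat a temperature sequence as a program for a chain of *bit-flip gadgets*. A drop in temperature sets up the current gadget, and a rise melts part of it so that a stronger piece can take its place. The gadget is then locked against later changes, and the next one becomes active. We build such a chain inside a graph. The obstacle is that annealing has none of the sharp thresholds of the tile model, since every legal move remains possible at every positive temperature. We obtain the required behavior from two kinds of switch that relax at different speeds. From [3] we borrow the use of cliques to bias the search, of many parallel blockers to keep a vertex out, and of disjoint copies to amplify probabilities.

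**Paper Layout:** Section 2 defines the process and states our results. Section 3 introduces switches and combines them into a gate that cooling cannot open. Section 4 chains gates together to prove the reheating hierarchy. Section 5 treats adaptive schedules, and Section 6 lists open questions.

## 2 Basics and Main Result

### 2.1 Definitions

For a graph $G$, let $N$ denote its number of vertices and $\alpha(G)$ the size of a maximum independent set. Our graphs are partitioned into cliques called *cells*. Two cells are either *joined*, meaning that all edges between them are present, or have no edges between them. An independent set $I$ contains at most one vertex of each cell. A cell is *occupied* if it meets $I$ and *vacant* otherwise. It is *blocked* if it is joined to an occupied cell.

Throughout, $n$ is a sufficiently large integer, and
$$s=n^8,\qquad H=\lfloor 2^{n/50}\rfloor .$$
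All times considered are at most $H$.

### 2.2 The Annealing Process

The process starts from $I_0=\emptyset$. Step $t$ has a temperature $\tau_t\in[0,\infty]$, which we specify through $\rho_t=e^{-1/\tau_t}\in[0,1]$. In this step a uniformly random vertex $v$ is picked.

- If $v\notin I_{t-1}$ and $v$ has no neighbor in $I_{t-1}$, then $v$ is added.
- If $v\in I_{t-1}$, then $v$ is removed with probability $\rho_t$.

Otherwise nothing changes, and the resulting set is $I_t$. Thus in one step a given occupied cell is vacated with probability $\rho_t/N$, and a given vacant, unblocked cell of size $m$ is filled with probability $m/N$. At most one cell changes in each step.

### 2.3 Schedules

A schedule is *non-adaptive* if it is chosen before the process starts. It is *adaptive* if $\rho_{t+1}$ may depend on the history $\mathcal F_t$ up to time $t$, which includes any randomness of the schedule itself. A *reheating* is an index $t$ with $\rho_{t+1}>\rho_t$. A schedule has at most $r$ reheatings if this is so on every run. A *cooling* schedule has none.

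### 2.4 Main Result

**Theorem 1.** *For every sufficiently large $n$ and every $1\le k\le n$, there is a graph $G$ with $N=\Theta(kn^{35})$ vertices such that the following hold.*

1. *Some non-adaptive schedule with $k$ reheatings and at most $N^3$ steps ends in a maximum independent set with probability $1-O(1/n)$.*
2. *Every schedule with at most $k-1$ reheatings, adaptive or not, satisfies*
$$\Pr\Big[\max_{t\le H}|I_t|>\tfrac 8n\,\alpha(G)\Big]\le 2^{-n/50}.$$

Since $n=\Omega(N^{1/36})$, the horizon $H$ is exponential in a power of $N$. We prove Theorem 1 in Section 4. In Section 5 we show that on other graphs no number of reheatings can make up for a lack of adaptivity.

## 3 Programming a Graph with Temperature Change

We first describe a small gadget that prefers one state when warm and another when cold. We then combine two versions of it into a gate that responds to the order in which temperatures are applied.

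### 3.1 Switching

A *switch* with parameters $(A,B)$ consists of a *big* cell of size $A$ joined to two *small* cells of size $B$. The small cells are not joined to each other. We write $\theta=B/A$ and assume $\theta\le1/8$. A switch has four states:

| State | Occupied cells | $N\times$ probability of moving down | $N\times$ probability of moving up |
|---|---|---|---|
| 0 | the big cell | none | $\rho$ |
| 1 | none | $A$ | $2B$ |
| 2 | one small cell | $\rho$ | $B$ |
| 3 | both small cells | $2\rho$ | none |

Cells outside the switch may block the big cell, which suppresses the move $1\to0$. They may also block the small cells, which suppresses the moves $1\to2$ and $2\to3$.

Roughly speaking, the switch favors state 0 when $\rho\gg B^2/A$ and state 3 when $\rho\ll B^2/A$. The next lemma makes this precise. We write a function $F$ of the state as the list of its four values. If $x_t$ is the state at time $t$, we put $\Delta F=N\,\mathbb E[F(x_{t+1})-F(x_t)\mid\mathcal F_t]$ and $\rho=\rho_{t+1}$.

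**Lemma 1.**

*(a) Let $0\le\rho_{\rm lo}\le1$, $\gamma=\rho_{\rm lo}/(4B)$, and*
$$f=(0,\ \varphi,\ 1-\gamma,\ 1),\qquad \varphi=\frac{2B(1-\gamma)}{A+2B}.$$
*If $\rho\ge\rho_{\rm lo}$ and the big cell is not blocked from outside, then $\Delta f\le\rho(3\theta-\gamma f)$.*

*(b) Let $0\le\rho_{\rm hi}\le\min(1,B/4)$, $\delta=2\rho_{\rm hi}/B$, and*
$$d=(1,\ 1-\theta/2,\ \delta,\ 0).$$
*If $\rho\le\rho_{\rm hi}$ and the small cells are not blocked from outside, then $\Delta d\le\rho(2\delta-\theta d/2)$.*

*Proof.* (a) We have $\gamma\le1/4$ and $\varphi\le2\theta\le1/4$. So $f$ is non-decreasing, and suppressing upward moves can only lower $\Delta f$. With no moves suppressed, the values of $\Delta f$ in states 0 to 3 are
$$\rho\varphi\le2\rho\theta,\qquad -A\varphi+2B(1-\gamma-\varphi)=0,$$
$$B\gamma-\rho(1-\gamma-\varphi)\le-\rho/4,\qquad -2\rho\gamma .$$
Each is at most $\rho(3\theta-\gamma f)$.

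(b) We have $\delta\le1/2$. So $d$ is decreasing, and suppressing the move $1\to0$ can only lower $\Delta d$. With no moves suppressed, the four values of $\Delta d$ are
$$-\rho\theta/2,\qquad A\theta/2-2B(1-\theta/2-\delta)\le-3B/8,$$
$$\rho(1-\theta/2-\delta)-B\delta\le-\rho,\qquad 2\rho\delta .$$
The first three are at most $-\rho\theta/2\le-\rho\theta d/2$, and $d=0$ in state 3. ∎

To turn these inequalities into exponentially small probabilities, we use a standard drift argument (compare [5]). In the next two lemmas, $\sigma\le\sigma'\le H$ are stopping times.

**Lemma 2.** *Let $\Phi_t$ be a bounded, nonnegative, adapted process, and let $a,b>0$. Suppose that for $\sigma\le t<\sigma'$ we have $\Phi_{t+1}\le2\Phi_t$, and that $\mathbb E[\Phi_{t+1}\mid\mathcal F_t]\le\Phi_t$ whenever $\Phi_t>a$. Then*
$$\Pr\big[\Phi_\sigma\le a\text{ and }\Phi_t\ge b\text{ for some }t\in[\sigma,\sigma']\big]\le (H+1)a/b.$$

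*Proof.* In each of these steps the conditional expected increase of $\Phi$ is at most $a$. Hence $\Phi_{\min(t,\sigma')}+(H-t)a$ is a nonnegative supermartingale for $\sigma\le t\le H$. When $\Phi_\sigma\le a$, its initial value is at most $(H+1)a$. The maximal inequality gives the claim. ∎

**Lemma 3.** *Let $V_t$ be a bounded, adapted, nonnegative integer process that changes by at most 1 per step. Suppose that for $\sigma\le t<\sigma'$ it increases with conditional probability at most $n^3/N$ and, when positive, decreases with conditional probability at least $s/N$. Then*
$$\Pr\big[V_\sigma=0\text{ and }V_t\ge v\text{ for some }t\in[\sigma,\sigma']\big]\le(H+1)2^{-v}.$$

*Proof.* Apply Lemma 2 to $\Phi_t=2^{V_t}$ with $a=1$ and $b=2^v$. When $V_t\ge1$, the expected relative change of $\Phi_t$ is at most $(n^3-s/2)/N\le0$. ∎

### 3.2 Building a Gate that Cooling Cannot Open

We use two kinds of switch. A *slow* switch has parameters $(s^4,s)$ and changes its preference near $\rho=s^{-2}$. A *fast* switch has parameters $(s,1)$ and changes its preference near $\rho=s^{-1}$. We fix the intermediate value
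$$\rho^*=\frac1{ns}.$$

A *gate* consists of $n$ slow switches and $n$ fast switches, together with a set of further cells that it *protects*. Its *guards* are the big cells of its slow switches and the small cells of its fast switches. Outside its own switch, each guard is joined to exactly the protected cells. The gate is *open* if all its guards are vacant and *closed* otherwise. While the gate is closed, all protected cells are vacant, so no guard is blocked from outside its switch.

The slow switches guard the gate when it is warm, and the fast switches guard it when it is cold. During cooling the fast switches take over before the slow ones give way, so the gate stays closed. After a long cold period and a sudden reheating, the fast switches release at once, while the slow ones still hold their cold state. The gate then opens. The following lemma proves the first half of this description.

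**Lemma 4.** *Fix a gate and a time $t_0$. Let $t_0\le\sigma\le\sigma'\le H$ be stopping times such that, among steps $\sigma+1,\dots,\sigma'$, no step with $\rho<\rho^*$ precedes a step with $\rho\ge\rho^*$. Let $\mathcal E$ be the event that all slow switches of the gate are in state 0 at time $t_0$ and none is in state 2 or 3 during $[t_0,\sigma]$. Then, for any adaptive schedule,*
$$\Pr\big[\mathcal E\text{ holds and the gate is open at some time in }[t_0,\sigma']\big]\le2^{-n/20}.$$

*Proof.* Let $\eta$ be the first time in $[t_0,\sigma']$ at which the gate is open, or $\sigma'$ if there is none. Let $\nu$ be the first time $t\in[\sigma,\sigma')$ with $\rho_{t+1}<\rho^*$, or $\sigma'$ if there is none. Denote the states of the slow switches by $x_1,\dots,x_n$ and those of the fast switches by $y_1,\dots,y_n$. Let $V_t$ count the slow switches in state 1, and let $Z_t$ count those in state 2 or 3.

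We make three estimates on the event $\mathcal E$. Each concerns only steps that start before time $\eta$, so no guard is blocked from outside. Since at most one switch changes in a step, a product $\Phi=\prod_j(1+F_j)$ of functions $F_j\in[0,1]$ of distinct switches satisfies $\Phi_{t+1}\le2\Phi_t$ and
$$N\,\frac{\mathbb E[\Phi_{t+1}\mid\mathcal F_t]-\Phi_t}{\Phi_t}=\sum_j\frac{\Delta F_j}{1+F_j}.\tag{1}$$

*Empty switches.* The count $V_t$ increases with probability at most $n/N$. When positive, it decreases with probability at least $s^4/N$. By Lemma 3, except with probability $(H+1)2^{-n/10}$,
$$V_t<n/10\quad\text{for }t_0\le t\le\eta.\tag{2}$$

*The warm period.* Steps $\sigma+1,\dots,\nu$ have $\rho\ge\rho^*$. Take $f$ from Lemma 1(a) for slow switches with $\rho_{\rm lo}=\rho^*$, so that $\theta=s^{-3}$ and $\gamma=1/(4ns^2)$. Put $\Phi=\prod_j(1+f(x_j))$. At time $\sigma$ we have $\Phi\le(1+2s^{-3})^n\le2$. The right side of (1) is at most
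$$\rho\Big(\frac{3n}{s^3}-\frac1{8ns^2}\sum_jf(x_j)\Big).$$
If $\Phi>2$, then $\sum_jf(x_j)>\ln2>24n^2/s$, so this expression is at most 0. Also $\Phi_t\ge(7/4)^{Z_t}$. By Lemma 2 with $a=2$, except with probability $2(H+1)(4/7)^{n/10}$,
$$Z_t<n/10\quad\text{for }\sigma\le t\le\min(\nu,\eta).\tag{3}$$

*The cold period.* Steps $\nu+1,\dots,\sigma'$ have $\rho<\rho^*$. Let $f_0$ be the function of Lemma 1(a) for slow switches with $\rho_{\rm lo}=0$. Let $d$ be the function of Lemma 1(b) for fast switches with $\rho_{\rm hi}=\rho^*$, for which $\theta=1/s$ and $\delta=2/(ns)$. Put
$$\Psi=\prod_j(1+f_0(x_j))\cdot\prod_j(1+d(y_j)),\qquad a=2^{1.1n+1}.$$
If $\nu\le\eta$ and (3) holds, then $\Psi_\nu\le2^{n/10}(1+2s^{-3})^n\,2^n\le a$. For $\Psi$, the right side of (1) is at most
$$\rho\Big(\frac{3n}{s^3}+\frac4s-\frac1{4s}\sum_jd(y_j)\Big),$$
which is at most 0 once $\sum_jd(y_j)\ge17$.

The first product in $\Psi$ never exceeds $2^n$. So if $\Psi>a$, the second product exceeds $2^{n/10}$, and therefore $\sum_jd(y_j)>(n/10)\ln2\ge17$. By Lemma 2, with a further exceptional probability of at most $4(H+1)2^{-0.8n}$,
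$$\Psi_t<2^{1.9n-1}\quad\text{for }\nu\le t\le\eta.\tag{4}$$

Now suppose that $\mathcal E$, (2), (3) and (4) hold and that the gate is open at time $\eta$. No slow switch is then in state 0, so (2) gives $Z_\eta>0.9n$. The event $\mathcal E$ rules out $\eta\le\sigma$, and (3) rules out $\sigma\le\eta\le\nu$. Hence $\eta>\nu$. Every fast switch is in state 0 or 1 at time $\eta$, so
$$\Psi_\eta\ge2^{0.9n}\Big(2-\frac1{2s}\Big)^n\ge2^{1.9n-1},$$
contradicting (4). Since $H\le2^{0.02n}$ and $\log_2(7/4)>0.8$, the three exceptional probabilities sum to at most $2^{-n/20}$ for large $n$. ∎

## 4 Requiring $k$ Reheatings with a Chain of Gates

We now arrange gates so that each reheating advances the search by one stage. A *lock* is a set of cells of size $s$, no two of them joined. A *chain* consists of gates $1,\dots,k$ and locks $L_1,\dots,L_k$. The last lock has $n^3$ cells, and each of the others has $n$. Gate $i$ protects

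- the cells of $L_i$, and
- if $i<k$, the small cells of the slow switches of gate $i+1$.

There are no other joins. The graph $G$ is the disjoint union of $n^2$ chains. It has $N=(1+o(1))kn^3s^4=\Theta(kn^{35})$ vertices and at most $2n^5$ cells.

This is the analogue of the gadget chain in [10]. When gate $i$ opens, $L_i$ fills and keeps the guards of that gate out from then on. Only after this can a cold period prepare gate $i+1$.

The cells that are not guards are pairwise unjoined, so choosing one vertex from each gives an independent set. This set is maximum. To see this, we match the guards of each gate to distinct non-guards joined to them:

- each slow big cell to one of its own small cells;
- one small cell of each fast switch to its own big cell;
- the remaining $n$ fast small cells to $n$ cells of the gate's lock.

Each matched pair forms a clique, so $G$ is covered by as many cliques as there are non-guards. In particular, $\alpha(G)\ge n^5$.

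**Theorem 1 (restated).** *On $G$, a non-adaptive schedule with $k$ reheatings and at most $N^3$ steps finds a maximum independent set with probability $1-O(1/n)$. Under any schedule with at most $k-1$ reheatings, the probability that $|I_t|>8\alpha(G)/n$ for some $t\le H$ is at most $2^{-n/50}$.*

*Proof of part 1.* Let $D=\lceil nN/s\rceil$. The schedule repeats the following two phases $k$ times:

- a *cold phase* of $ns^6N$ steps with $\rho=s^{-3}$;
- a *hot phase* of $nN+D$ steps with $\rho=1/2$.

It ends with $nN$ steps at $\rho=0$. It has $k$ reheatings, and its length is $O(kn^{49}N)$, which is at most $N^3\le H$ for large $n$.

Let $e_i$ be the time at which the $i$th hot phase ends. Let $\mathcal A_i$ be the event that all cells of $L_i$, in all chains, are occupied at time $e_i$. Let $\mathcal W_i$ be the event that $\mathcal A_i$ holds and that each copy of $L_i$ has an occupied cell at every later time. We take $e_0=0$, and $\mathcal W_0$ is the sure event.

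*Locks hold.* While a copy of $L_i$ has an occupied cell, its gate is open and none of its cells is blocked. Its number of vacant cells therefore satisfies the hypotheses of Lemma 3. Every lock has at least $n$ cells, so
$$\Pr[\mathcal A_i\setminus\mathcal W_i]\le n^2(H+1)2^{-n}.\tag{5}$$

*Cooling prepares the next gate.* Fix a slow switch of gate $i$ in some chain, with state $x_t$. For $t\ge e_{i-1}$, let $\chi_t$ indicate that $\mathcal A_{i-1}$ holds and that no copy of $L_{i-1}$ has been entirely vacant during $[e_{i-1},t]$. For $i=1$ put $\chi_t=1$. When $\chi_t=1$, the small cells of the switch are not blocked from outside. Since $\chi_t$ is non-increasing and $d\ge0$, Lemma 1(b) shows that $m_t=\mathbb E[\chi_t\,d(x_t)]$ satisfies
$$m_{t+1}\le\Big(1-\frac{\rho\theta}{2N}\Big)m_t+\frac{2\rho\delta}N.\tag{6}$$

In the cold phase take $\rho_{\rm hi}=s^{-3}$, so that $\delta=2s^{-4}$ and $\theta=s^{-3}$. The fixed point of (6) is $4\delta/\theta=8/s$. At the end of the phase we therefore have $m_t\le8/s+e^{-n/2}\le9/s$. As $d\ge1/2$ in states 0 and 1, it follows that $\Pr[\chi_t=1,\ x_t\le1]\le18/s$.

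*Reheating opens it.* In the hot phase we use (6) again, now with $\rho_{\rm hi}=1$ and $\delta=2/s$. The new $m_t$ starts at no more than $20/s$ and grows by at most $2/(sN)$ per step. After $nN$ hot steps, $\Pr[\chi_t=1,\ x_t\le1]=O(n/s)$.

Next fix a fast switch of gate $i$, with state $y_t$. Its big cell is joined to nothing outside the switch. Lemma 1(a) with $\rho_{\rm lo}=1/2$ gives
$$\mathbb Ef(y_{t+1})\le\Big(1-\frac1{16N}\Big)\mathbb Ef(y_t)+\frac3{2sN}.$$
After $nN$ hot steps, $\mathbb Ef(y_t)\le24/s+e^{-n/16}$, and so $\Pr[y_t\ge2]=O(1/s)$.

The copies of gate $i$ contain $n^3$ switches of each kind. So on $\mathcal W_{i-1}$, except with probability $O(n^4/s)$, all their slow switches are now in state 2 or 3 and all their fast switches are in state 0 or 1. In particular, every copy of gate $i$ is open.

*The lock fills.* Consider the remaining $D$ steps of the hot phase. Each picks a vertex of the current independent set or a fast small cell with probability at most $3n^5/N$. So except with probability $O(n^6/s)$, none of them does. In that case nothing is removed, the slow big cells of gate $i$ remain blocked, and the gates stay open.

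A given lock cell is picked during these steps except with probability $(1-s/N)^D\le e^{-n}$. Hence
$$\Pr[\mathcal W_{i-1}\setminus\mathcal A_i]=O(n^6/s).\tag{7}$$

Summing (5) and (7) over $i$, all the events $\mathcal W_i$ hold with probability $1-O(kn^6/s)=1-O(1/n)$. All guards are then vacant throughout the final phase. Except with probability $2n^5e^{-n}$, every cell is picked in that phase. Every non-guard then ends up occupied, which gives a maximum independent set. ∎

*Proof of part 2.* We first examine the start of the process. Let $t_0=\lceil nN/s^4\rceil$. Except with probability $n^4e^{-n}$, every slow big cell is picked by time $t_0$.

Call a step *irregular* if it picks a vertex outside the slow big cells or a vertex of the current independent set. There are at most $3n^5s$ such vertices, so a step is irregular with conditional probability at most $p=3n^5s/N$. We have $t_0p\le6n^6/s^3\le1/2$. The probability of $n$ or more irregular steps by time $t_0$ is therefore at most $\binom{t_0}{n}p^n\le2^{-n}$.

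Call a chain *clean* if it receives no irregular step up to time $t_0$ and all its slow big cells are picked by then. Apart from the exceptions above, at most $n$ chains are not clean. In a clean chain only slow big cells are occupied up to time $t_0$, and at time $t_0$ all slow switches are in state 0.

Put $\sigma_0=t_0$. For $i\ge1$, let $\sigma_i$ be the $i$th time $t\in(t_0,H)$ with $\rho_t<\rho^*\le\rho_{t+1}$, or $H$ if there is no such time. These are stopping times, because $\rho_{t+1}$ is determined by $\mathcal F_t$. Each such crossing is a reheating, so $\sigma_k=H$.

Apply Lemma 4 to gate $i$ of every chain, with $\sigma=\sigma_{i-1}$ and $\sigma'=\sigma_i$. Except with probability $n^32^{-n/20}$, none of the events bounded by that lemma occurs. We claim that in every clean chain, gate $i$ is then closed throughout $[t_0,\sigma_i]$.

For $i=1$, the event $\mathcal E$ holds because the chain is clean. For $i>1$, gate $i-1$ is closed during $[t_0,\sigma_{i-1}]$ by induction. The cells it protects are therefore vacant during that interval, and these include the slow small cells of gate $i$. So $\mathcal E$ holds for gate $i$ as well, and the claim follows.

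Taking $i=k$, the lock $L_k$ of each clean chain is vacant at all times up to $H$. The copies of $L_k$ in the other chains contribute at most $n\cdot n^3$ vertices to $I_t$. The graph has at most $7n^4$ cells outside the copies of $L_k$. Thus $|I_t|\le8n^4\le8\alpha(G)/n$ for all $t\le H$. The total exceptional probability is at most
$$n^4e^{-n}+2^{-n}+n^32^{-n/20}\le2^{-n/50}.\qquad∎$$

Taking $k=1$ and applying a union bound over runs, we obtain the following.

**Corollary 1.** *There are $N$-vertex graphs on which annealing with one reheating finds a maximum independent set in $N^3$ steps with probability $1-o(1)$, while cooling fails even with restarts. Specifically, with $n=\Theta(N^{1/35})$, the probability that any of $2^{n/100}$ runs of $H$ steps, each using an arbitrary adaptive cooling schedule, exceeds $8\alpha(G)/n$ is at most $2^{-n/100}$.*

The proof of part 2 counts only upward crossings of $\rho^*$. The lower bound therefore also holds for schedules that fluctuate freely on either side of $\rho^*$, provided they cross it upward fewer than $k$ times.

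## 5 Adding Feedback

Theorem 1 shows that adaptivity cannot replace reheating. In this section we show that reheating cannot replace adaptivity either. The gadget has two symmetric halves, which a schedule fixed in advance cannot tell apart. A schedule that watches the state can act as a Maxwell's demon, freezing the system whenever the wanted half is in danger.

A *square* consists of two *red* cells and two *blue* cells, all of size $s$, with each red cell joined to each blue cell. A *unit* consists of $n$ squares and $n^3$ pairwise non-adjacent *prize* vertices, each adjacent to all red vertices of the unit. Let $G'$ be the disjoint union of $n^2$ units, so that $N=4n^3s+n^5=\Theta(n^{11})$.

The prize vertices, together with one vertex from each blue cell, form an independent set. It is maximum, because each square is covered by two cliques. In particular, $\alpha(G')\ge n^5$.

**Theorem 2.** *On $G'$, an adaptive schedule finds a maximum independent set within $2N^5$ steps with probability $1-O(1/n)$. Every non-adaptive schedule, with any number of reheatings, satisfies*
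$$\Pr\Big[\max_{t\le H}|I_t|>\tfrac2n\,\alpha(G')\Big]\le2^{-n/50}.$$

*Proof.* Call a square *caught* if it has an occupied blue cell, and *exposed* if it has exactly one. The adaptive schedule uses $\rho=0$ when some square is exposed or all squares are caught. Otherwise it uses $\rho=1/2$. The last blue vertex of a square is never removed, so a caught square stays caught.

Suppose that not all squares are caught. During a stretch with $\rho=0$, each step fills the second blue cell of an exposed square with probability at least $s/N$. This happens at most once per square in the stretch, so the stretch has expected length at most $n^3N/s\le N$.

When $\rho=1/2$, choose a square that is not caught. With probability at least $1/(4N^3)$, the next three or fewer steps remove its red vertices and then add a blue one. Removing red vertices exposes no square, so $\rho$ remains $1/2$ during these steps.

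It follows that the expected time to catch all $n^3$ squares is at most $(4n^3N^3+1)(N+3)\le5n^3N^4$. By Markov's inequality, this time is at most $N^5$ with probability $1-O(1/n)$. From then on $\rho=0$ and no red vertex is present. Except with probability $Ne^{-n}$, every vertex is picked in the next $nN$ steps, and the result is a maximum independent set.

For the lower bound we adapt the argument given for trees in [3]. By conditioning, we may assume that the schedule is deterministic. Run an auxiliary process with the same random choices, in which picking a prize vertex has no effect.

Let $t_0=\lceil nN/s\rceil$. Except with probability $n^3e^{-4n}$, every square is picked by time $t_0$. Since $t_0n^5/N\le1/2$, the probability of $n$ or more prize picks by time $t_0$ is at most $2^{-n}$.

Condition on which square, if any, is picked at each step, and assume that all squares are picked by time $t_0$. The squares of the auxiliary process are now independent. Fix $t\ge t_0$. A square is empty at time $t$ only if its latest update picked its sole occupied vertex, which has probability at most $1/(4s)$. Exchanging red and blue is a symmetry of the square. So the square contains a red vertex at time $t$ with probability at least $\frac12\big(1-\frac1{4s}\big)\ge\frac13$.

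Hence, except with probability $n^2H(2/3)^n$, every unit of the auxiliary process contains a red vertex at every time in $[t_0,H]$. On a unit with no prize pick by time $t_0$, the two processes then agree up to time $H$, since every later prize pick is rejected. At most $n$ units remain, and each square holds at most two vertices. Therefore
$$|I_t|\le2n^3+n\cdot n^3\le2\alpha(G')/n\quad\text{for all }t\le H.$$
The three exceptional probabilities sum to less than $2^{-n/50}$. ∎

## 6 Future Work

We have not optimized the exponents, and it would be interesting to know whether the hierarchy holds with lower bounds of the form $2^{N^{1-\epsilon}}$. Our graphs also rely on large cliques. Do similar separations hold for bipartite graphs, for graphs of bounded degree, or for random instances? The schedule of Theorem 2 inspects the current independent set, and we do not know whether observing only its size can give the same advantage. Finally, our chain counts reheatings, whereas the tile system of [10] records an arbitrary binary string. A graph that records a string in this way might be used to show that deciding whether a given instance admits a fast schedule is NP-hard.
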